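\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Calabi-Yau monopoles of every charge and mass on the smoothing of the conifold}
\author{Claude}
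\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Stenzel metric on $T^*S^3$ carries irreducible $SU(2)$ Calabi-Yau monopoles of every charge $k\geq1$ and every mass $m>0$. The solutions are invariant under a group acting with co-homogeneity two. In this symmetry class we verify the predictions of Donaldson and Segal for all charges: the moduli-spaces are compact, their signed count is independent of the mass, and it equals the number of invariant Fueter sections over the special Lagrangian zero section, which is one. We also obtain monopoles of every mass on the cotangent bundle of every three-dimensional spherical space form.
\end{abstract}

\section{Introduction}

Donaldson and Segal \cite[\S6.3]{DS} proposed to attach invariants to a non-compact Calabi-Yau 3-fold by counting solutions of the \textit{Calabi-Yau monopole equations}. A solution has two asymptotic parameters, a topological charge and a real mass. The count should not depend on the mass. When the mass is large, it should reduce to a count of compact special Lagrangians, in which a special Lagrangian of multiplicity $k$ is weighted by the Fueter sections of a bundle of moduli-spaces of charge $k$ monopoles on $\R^3$.

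Recent work on this proposal concerns the large mass limit. By results of Parise--Pigati--Stern \cite{PPS}, Li \cite{Li1} and Fadel--Oliveira \cite{FO}, monopoles with masses tending to infinity concentrate on a calibrated cycle. When this cycle is a multiple of a smooth submanifold, Li \cite{Li2} extracts, under further hypotheses, a Fueter section or a multivalued harmonic form. These theorems start from a given sequence of monopoles.

Much less is known about existence at a given finite mass. Oliveira \cite{Oli} found one $SU(2)^2$-invariant monopole of each mass on $T^*S^3$, and these have charge one. Stein \cite{Ste} showed that the asymptotically conical co-homogeneity one metrics on $T^*S^3$, $\mathcal O(-1)\oplus\mathcal O(-1)$ and $\mathcal O(-2,-2)$ carry no other irreducible invariant $SU(2)$ monopoles with quadratic curvature decay. Thus higher charge, where Fueter sections enter the picture, is out of reach of ordinary differential equations. In this article we construct and count monopoles of every charge on $T^*S^3$, with no restriction on the mass.

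\subsection{Overview}

Let $(M,\omega,\Omega)$ be $T^*S^3$ with the Calabi-Yau structure of \cite{CO}, \cite{Stz}. Let $S$ be the zero section and $t$ the distance from $S$. We identify $\mathfrak{su}(2)$ with Euclidean $\R^3$, so that the bracket is the cross product. A \textit{monopole} is a connection $A$ and a Higgs field $\Phi$ on the trivial $SU(2)$-bundle satisfying
\begin{align}\label{mono}
F_A\wedge\omega^2=0,& &F_A\wedge\Real\Omega=*d_A\Phi.
\end{align}
It has \textit{mass} $m$ if $|\Phi|\to m$ as $t\to\infty$. If $m>0$, its \textit{charge} is minus the degree of $\hat\Phi:=\Phi/|\Phi|$ on a large sphere in a fibre of $M\to S$, with the orientations of \S\ref{stenzel}.

\begin{maintheorem}\label{A}
For every integer $k\geq1$ and every real $m>0$, there is a smooth irreducible monopole on $T^*S^3$ of charge $k$ and mass $m$. It is $SU(2)\times U(1)$-invariant and has quadratically decaying curvature.
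\end{maintheorem}

Our monopoles are invariant under the free action of one factor of $SU(2)^2$, and under a group $O(2)\times\mathbb Z_2$ of rotations and reflections of the fibres. We call such monopoles \textit{symmetric}. Let $\cM_k(m)$ be the moduli-space of symmetric monopoles asymptotic to the Dirac monopole of charge $k$ and mass $m$, as in Definition \ref{moduli}. Theorem \ref{A} follows from a count of this space:

\begin{maintheorem}\label{B}
Let $k\geq1$.
\begin{enumerate}[\normalfont(i)]
\item For every compact interval $I\subset(0,\infty)$, the space $\bigsqcup_{m\in I}\cM_k(m)$ is compact.
\item $\cM_k(m)$ is the zero set of an oriented Fredholm section of index zero. Its signed count is independent of $m$, and equals $1$ for a suitable overall orientation.
\item There is $m_k$ such that $\cM_k(m)$ is a single non-degenerate point for $m\geq m_k$. These points lie in one connected component of $\bigsqcup_{m>0}\cM_k(m)$, which contains monopoles of every mass.
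\end{enumerate}
\end{maintheorem}

The count agrees with the one predicted by special Lagrangian geometry. Let $c_*$ be the centred axially symmetric monopole on $\R^3$ of charge $k$ and mass one \cite{Ward}, \cite{PR}.

\begin{maintheorem}\label{C}
Let $(A,\Phi)\in\cM_k(m)$. As $m\to\infty$:
\begin{enumerate}[\normalfont(i)]
\item The measures $m^{-1}|d_A\Phi|^2\vol_M$ converge to $4\pi k$ times the volume measure of $S$.
\item After dilation by $m$ and up to gauge, $(A,\Phi/m)$ converges to $c_*$, smoothly on compact subsets of each fibre.
\end{enumerate}
These limits form the only symmetric section of the bundle of centred charge $k$ monopoles over $S$, and this section is Fueter.
\end{maintheorem}

\begin{maincor}\label{D}
Let $m>0$.
\begin{enumerate}[\normalfont(i)]
\item For $k\geq2$, the gauge equivalence classes of monopoles of charge $k$ and mass $m$ on $T^*S^3$ include two disjoint $SU(2)^2$-orbits, each a copy of $\mathbb{RP}^2$.
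\item For every spherical space form $S^3/\Pi$ and every $k\geq1$, the Stenzel metric on $T^*(S^3/\Pi)$ carries an irreducible $SO(3)$ monopole of mass $m$ whose pull-back to $T^*S^3$ has charge $k$.
\end{enumerate}
\end{maincor}

See \S\ref{proofs} for the proofs of all four statements. We count symmetric monopoles only. We make no claim about compactness of the full moduli-space, or about uniqueness when $m<m_k$.

\subsection{Plan of paper}

In \S\ref{prelim} we collect the geometry of $M$. The orbits of the free $SU(2)$-action are three-dimensional, so invariant fields obey three-dimensional Sobolev inequalities. This is what excludes instanton bubbling and point singularities.

In \S\ref{gauge} we introduce the symmetry, which extends the classical ansatz for axially symmetric monopoles \cite{RR}. The reflections make the gauge group abelian, and put the abelian part of every configuration in Coulomb gauge. We then describe the model solutions and the moduli-space. The construction of the space of gauge orbits is left to Appendix \ref{app}.

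The analysis is in \S\ref{analysis}. We prove a single compactness theorem that covers both bounded masses and masses tending to infinity. The first case makes the count independent of the mass. The second, together with a gluing argument, computes it.

\section{Preliminaries}\label{prelim}

\subsection{The Stenzel metric}\label{stenzel}

We identify $M$ with $SL(2,\mathbb C)$ and $S$ with $K:=SU(2)$. The Calabi-Yau structure is invariant under left and right multiplication by $K$. We scale it so that the components of the Maurer-Cartan form $\theta=q^{-1}dq$ are orthonormal on $S$, and fix the phase by $\Real\Omega|_S=\theta^1\wedge\theta^2\wedge\theta^3$. There are two further isometries, $\tau(g)=(g^*)^{-1}$ and $\iota(g)=g^{-1}$, with
\[
\tau^*(\omega,\Omega)=(-\omega,\bar\Omega),\qquad \iota^*(\omega,\Omega)=(\omega,-\Omega).
\]
The normal exponential map $(q,y)\mapsto q\cdot\exp_1(Jy)$ identifies $K\times\R^3$ with $M$, and $t=|y|$. In these coordinates $\tau(q,y)=(q,-y)$ and $\iota(q,y)=(q^{-1},-\mathrm{Ad}_qy)$. From now on $K$ acts by left multiplication. Conjugation and $\tau$ generate an action of $O(3)$ normalising $K$, with $\sigma^*y=\sigma y$ and $\sigma^*\theta=(\det\sigma)\,\sigma\theta$.

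We use the following consequences of the explicit formulae in \cite[\S2.2]{Ste}.
\begin{enumerate}[(a)]
\item In the coframe $(\theta^j,dy^j)$, the coefficients of $\omega,\Omega$ are smooth functions of $y$. At $y=0$ they are those of $\sum\theta^j\wedge dy^j$ and $\bigwedge(\theta^j+i\,dy^j)$.
\item The metric is asymptotically conical, and uniformly equivalent to $|dy|^2+(1+t)^2|\theta|^2$. Its volume density in these coordinates is a function $w(t)=1+O(t^2)$, comparable to $(1+t)^3$.
\item $\omega=d\beta$ with $|\beta|\leq\frac12(t+C_0)$ for a constant $C_0$. In the notation of \cite{Ste}, $\beta=\frac12\mu\eta^{se}$, which has norm $\mu/2\lambda=\frac12t+O(1)$.
\end{enumerate}

\subsection{Rescaling}

For $\ep>0$, let $M_\ep$ be $M$ with its metric multiplied by $\ep^{-2}$. If $(A,\Phi)$ is a monopole of mass $m=1/\ep$ on $M$, then $(A,\ep\Phi)$ is a monopole of mass one on $M_\ep$. On $M_\ep$ we use the coordinate $x=y/\ep$ and the coframe $e^j=\theta^j/\ep$, $dx^j$. Then $de^j=O(\ep)$, and the coefficients of the Calabi-Yau structure are smooth functions of $\ep x$. We let $M_0$ be the flat limit $\R^3\times\R^3$, where $K$-invariance means invariance under translations of the first factor.

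A $K$-invariant tensor is determined by its coefficients, which are functions of $x\in\R^3$. We integrate invariant functions against $d\mu_\ep:=w(\ep|x|)\,dx$, the Riemannian measure divided by the volume of $S$. The spaces $L^p$ refer to this measure unless we write $L^p(dx)$. Put $W:=(1+\ep|x|)^3$. Constants $C$ may depend on $k$ and on an upper bound for $\ep$, but not on $\ep$ itself unless stated.

\begin{lemma}\label{sobolev}
Let $f$ be a $K$-invariant function on $M_\ep$ with $f/|x|,\,df\in L^2$. For all $R\geq0$,
\[
\|f/|x|\|_{L^2(|x|\geq R)}+\|W^{1/2}f\|_{L^6(|x|\geq2R,\,dx)}\leq C\|df\|_{L^2(|x|\geq R)}.
\]
In particular $\|f\|_{L^6}\leq C\|df\|_{L^2}$.
\end{lemma}
\begin{proof}
By cutting off, we may assume that $f$ has compact support. Along each ray,
\[
\int_R^\infty f^2W\,dr\leq\int_R^\infty f^2\,(rW)'\,dr\leq-2\int_R^\infty ff'\,rW\,dr.
\]
Cauchy-Schwarz and (b) give the first bound. For the second, apply the Euclidean Sobolev inequality to $\chi W^{1/2}f$, where $\chi$ cuts off between $R$ and $2R$. The derivatives of $\chi$ and $\log W$ are $O(|x|^{-1})$, so they are controlled by the first bound.
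\end{proof}

\subsection{The linearised equations}

Let $Y=M\times\R$, with coordinate $z$ on $\R$ and with the $G_2$-structure whose four-form is $\psi=\frac12\omega^2-dz\wedge\Imag\Omega$. The action of $O(3)$, extended by $z\mapsto(\det\sigma)z$, preserves this structure. We view a pair $(A,\Phi)$ as the connection $c=A+\Phi\,dz$. All fields on $Y$ are independent of $z$ and are integrated over $M$. Thus
\[
|\nabla_cu|^2=|\nabla_Au|^2+|[\Phi,u]|^2,\qquad |F_c|^2=|F_A|^2+|d_A\Phi|^2.
\]
The equations \eqref{mono} say that $c$ is a $G_2$-instanton:
\[
\fs(c):=*(\psi\wedge F_c)=0.
\]
In particular, monopoles are Yang-Mills connections on $Y$. For every $c$, the Bianchi identity gives $d_c^*\fs(c)=0$.

On pairs $u=(\eta,a)$ of an $\mathfrak{su}(2)$-valued function and one-form, define
\[
\cD_c(\eta,a):=\big(d_c^*a,\ d_c\eta+*(\psi\wedge d_ca)\big).
\]
This is the Dirac operator of $Y$ twisted by $c$, cf.\ \cite{Wal}. Since $Y$ is scalar-flat, the Weitzenb\"ock formula gives, for compactly supported $u$,
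\begin{align}\label{weitz}
\Big|\,\|\cD_cu\|_{L^2}^2-\|\nabla_cu\|_{L^2}^2\Big|\leq C\int|F_c|\,|u|\,|u^\perp|.
\end{align}
Here $u^\perp$ is the component orthogonal to any chosen unit vector in $\mathfrak{su}(2)$. It appears because the curvature term involves $u$ only through brackets of its components.

\section{Calabi-Yau Gauge Theory}\label{gauge}

\subsection{Symmetric configurations}\label{symm}

Fix $k\geq1$. Let $\Gamma=O(2)\times O(1)\subset O(3)$ be the stabiliser of the $x_3$-axis. Let $\sigma\mapsto\sigma_k$ be the endomorphism of $\Gamma$ that multiplies rotation angles by $k$, and fixes the reflections in the planes $x_2=0$ and $x_3=0$. Define $\varrho:\Gamma\to SO(3)$ by $\varrho(\sigma)=(\det\sigma)\,\sigma_k$.

An $\mathfrak{su}(2)$-valued form or connection form $a$ on $Y$ is \textit{symmetric} if it is $K$-invariant and $\sigma^*a=\varrho(\sigma)a$ for all $\sigma\in\Gamma$. For the Higgs field, the coefficient of $dz$, this means $\Phi(\sigma x)=\sigma_k\Phi(x)$. Gauge transformations take values in $SO(3)$. We call $\gamma:\R^3\to SO(3)$ symmetric if $\gamma(\sigma x)=\varrho(\sigma)\gamma(x)\varrho(\sigma)^{-1}$.

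For $x$ off the axis with azimuth $\varphi$, put $\nu(x)=(-\sin k\varphi,\cos k\varphi,0)$. The reflection $\sigma$ in the plane containing $x$ and the axis fixes $x$, and $\varrho(\sigma)$ is the half-turn about $\nu(x)$. So a symmetric $\mathfrak{su}(2)$-valued function $\xi$ is a multiple of $\nu$, and vanishes on the axis. A symmetric Higgs field is orthogonal to $\nu$, and is vertical on the axis. In particular,
\begin{align}\label{perp}
\langle\xi,\Phi\rangle=0.
\end{align}
Likewise, a continuous symmetric gauge transformation equals either $1$ or $\mathrm{diag}(-1,-1,1)$ along the axis. In the first case we call it \textit{admissible}. It is then $\exp(\alpha\nu)$ for a continuous function $\alpha$ vanishing on the axis.

Suppose a symmetric Higgs field has no zero on a sphere $|x|=R$. Write $\hat\Phi=(\sin\Theta,0,\cos\Theta)$ along the meridian $\varphi=0$. The values at the poles are opposite, so $\Theta$ changes by an odd multiple of $\pi$. We call this multiple, together with the value of $\hat\Phi$ at the north pole, the \textit{type} of $\hat\Phi$.

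\begin{lemma}\label{type}
\begin{enumerate}[\normalfont(i)]
\item The degree of $\hat\Phi$ on the sphere is $\pm k$.
\item A symmetric gauge transformation preserves the type if and only if it is admissible.
\item Let $\hat\Phi_1,\hat\Phi_2$ be smooth symmetric unit Higgs fields of the same type on $|x|\geq R$. Then $\exp(\xi)\hat\Phi_1=\hat\Phi_2$ for a unique smooth symmetric $\xi$, which depends continuously on $\hat\Phi_1,\hat\Phi_2$ in $C^\infty_{\rm loc}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The degree is $k/2$ times the difference between the values of $\cos\Theta$ at the poles, which gives (i). An admissible transformation adds to $\Theta$ a function vanishing at the poles, while $\mathrm{diag}(-1,-1,1)$ replaces $\Theta$ by $-\Theta$. This gives (ii). For (iii), take $\xi=(\Theta_2-\Theta_1)\nu$, with the lifts chosen to agree on the axis. Near the axis, $\xi$ is the logarithm of the smallest rotation taking $\hat\Phi_1$ to $\hat\Phi_2$, so it is smooth there too.
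\end{proof}

\begin{lemma}\label{rigid}
Let $(A,\Phi)$ be a pair on $\R^3$ such that $\hat\Phi$ has non-zero degree on some sphere. Then no non-zero parallel section commutes with $\Phi$, and the stabiliser of $(A,\Phi)$ among gauge transformations is trivial.
\end{lemma}
\begin{proof}
Such a section would extend $\hat\Phi$ over the ball. The axis of a non-trivial element of the stabiliser would give such a section.
\end{proof}

\subsection{The axially symmetric monopole}

A solution of the Bogomolny equation $F_A=*d_A\Phi$ on $\R^3$ pulls back to a monopole on $M_0$. We use the following facts about finite energy solutions of mass one and charge $k$.
\begin{enumerate}[(1)]
\item $\|F_A\|_{L^2}^2=\|d_A\Phi\|_{L^2}^2=4\pi k$, the field $d_A\hat\Phi$ decays exponentially, and $|\Phi|=1-k/|x|+O(|x|^{-2})$ \cite[Ch.~IV]{JT}. These expansions may be differentiated, by elliptic estimates.
\item The framed moduli-space is a manifold of dimension $4k$. Its tangent space is the $L^2$-kernel of $\mathcal L=d_c^*\oplus d_c^+$, the deformation operator of the anti-self-dual connection $c$ on $\R^3\times\R$ \cite{Tau}, \cite{AH}.
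\item The framed moduli-space is identified with the space of based rational maps of degree $k$ in $\zeta=x_1+ix_2$. Rotations about the $x_3$-axis act by rotating $\zeta$, up to a phase. Changes of framing and $x_3$-translations together act as multiplication by $\mathbb C^*$ \cite{Don}, \cite{Hur}, \cite{HMM}.
\end{enumerate}

\begin{prop}\label{model}
There is a symmetric finite energy solution $c_*$ of the Bogomolny equation with mass one and charge $k$. It is unique up to symmetric gauge transformations. If $u$ is symmetric on $M_0$, with $u/|x|,\,\nabla_{c_*}u\in L^2$ and $\cD_{c_*}u=0$, then $u=0$.
\end{prop}
\begin{proof}
A based rational map of degree $k$ that is rotation-invariant up to phase is a multiple of $\zeta^{-k}$. So the rotation-invariant gauge classes form one line of $x_3$-translates. The reflection in $x_3=0$ reverses this line. The reflection in $x_2=0$ acts on it as an involution commuting with translations, hence trivially. Therefore exactly one class $c_*$ is $\Gamma$-invariant.

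By Lemma \ref{rigid}, $\Gamma$ lifts uniquely to the adjoint bundle so as to preserve $c_*$. In the radial gauge centred at $0$, the lift is a homomorphism $\Gamma\to SO(3)$. A map $S^2\to S^2$ that is equivariant with weight $j$ under rotations has degree $0$ or $\pm j$, so the rotations act with weight $k$. We take their axis in $\mathfrak{su}(2)$ to be vertical. The reflection in $x_2=0$ inverts the rotations, so it acts as a half-turn about a horizontal axis. The reflection in $x_3=0$ commutes with them, so it acts trivially or as the vertical half-turn. In the trivial case $\Phi$ would vanish on the plane $x_3=0$, which is impossible. Hence the homomorphism is conjugate to $\varrho$, and $c_*$ can be taken symmetric. A gauge transformation between two symmetric representatives is unique, and therefore symmetric.

Write $u=(u',u'')$, where $u'$ consists of the $dx^j$- and $dz$-components. Then $\cD_{c_*}u=0$ splits into $\mathcal Lu'=0$ and $\mathcal L^*u''=0$. By anti-self-duality, $\mathcal L\mathcal L^*=\nabla_{c_*}^*\nabla_{c_*}$. Integration by parts with cut-offs shows that $u''$ is parallel, so $u''=0$.

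We claim that $u'\in L^2$. This is clear for the component $u'^\perp$ orthogonal to $\Phi$. The other component, cut off near the origin, solves the untwisted flat Dirac equation. The source is bounded by $C|d_A\hat\Phi||u'^\perp|$ outside a compact set, so it lies in $L^{6/5}$. The Green's kernel is $O(|x|^{-2})$ and maps $L^{6/5}$ to $L^2$. Our component differs from the resulting $L^2$ solution by a harmonic field $f$ with $f/|x|\in L^2$, which vanishes. This proves the claim.

Thus $u'$ is a rotation-invariant tangent vector to the framed moduli-space. Here we twist the circle action by a change of framing, so that it fixes $c_*$. The fixed set is a submanifold of the surface $\mathbb C^*\zeta^{-k}$. So the invariant tangent vectors are spanned by $\partial_{x_3}\lrcorner F_{c_*}$ and $\partial_z\lrcorner F_{c_*}$. The reflection in $x_3=0$ changes the sign of both $x_3$ and $z$, and hence $u'=0$.
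\end{proof}

Choose a large sphere, and let $n$ be the restriction of $\hat\Phi_*$ to it, extended to $\R^3\setminus\{0\}$ so as to be constant on rays. It has degree $-k$. By Lemma \ref{type}(iii) and a cut-off, we may assume that $\hat\Phi_*=n$ for $|x|\geq R_*$.

\subsection{Reducible solutions}\label{dirac}

Let $\varpi_0$ be the area form of $S^2$, pulled back by $\hat y=y/|y|$. The connection $d-n\times dn$ preserves $n$, and its curvature is minus the pull-back of the area form by $n$, times $n$. By adding an $n$-valued one-form and averaging over $\Gamma$, we obtain a symmetric connection $A^D_0$, pulled back from $S^2$, that preserves $n$ and has curvature $k\varpi_0\,n$.

On $M\setminus S$, define
\begin{align*}
A^D:=A^D_0-\tfrac k2\langle\hat y,\theta\rangle\,n,& &\Phi^D:=(m+kh(t))\,n,& &h(t):=-\int_t^\infty\frac{ds}{s^2w(s)}.
\end{align*}
Then $c^D=(A^D,\Phi^D)$ is a symmetric monopole. It is the Dirac monopole of \cite{Oli}, \cite[\S3.2]{Ste}, and we check the equations as follows. The curvature is $k\varpi\,n$, where $\varpi=\varpi_0-\frac12d\langle\hat y,\theta\rangle$ is the average of the pull-backs of the area form by $\hat y$ and by $\mathrm{Ad}_q\hat y$. So $\varpi$ is $SU(2)^2$-invariant, and odd under both $\iota$ and $\tau$. Oddness under $\iota$ gives $\varpi\wedge\omega^2=0$. The invariant one-forms are spanned by $dt$ and $J\,dt$, so oddness under $\tau$ shows that $*(\varpi\wedge\Real\Omega)$ is a multiple of $dt$. The multiple is $h'$, because closedness and the limit $R\to0$ give
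\begin{align}\label{flux}
\int_{t=R}\varpi\wedge\Real\Omega=4\pi\vol(S).
\end{align}

Write $c^D_\ep$ for the rescaled Dirac monopole on $M_\ep$, and $c^D_0=(A^D_0,(1-k/|x|)n)$. Its curvature is $O(|x|^{-2})$, uniformly in $\ep$. We enlarge $R_*$ so that the Higgs fields of $c_*$ and $c_\ep^D$ are multiples of $n$ by a factor at least $\frac12$ on $|x|\geq R_*$.

Suppose that $b\,n$ is a symmetric one-form, with $b$ real. Then $\sigma^*b=(\det\sigma)\,b$. Every $x$ is fixed by a reflection in $\Gamma$, so
\begin{align}\label{coclosed}
d^*b=0.
\end{align}

\begin{lemma}\label{matching}
For small $\ep$, on $R_*\leq|x|\leq2\ep^{-1/2}$, we have $|c_*-c^D_\ep|\leq C|x|^{-2}$ and $|\nabla_{c^D_\ep}(c_*-c^D_\ep)|\leq C|x|^{-3}$.
\end{lemma}
\begin{proof}
The derivative of $h(t)+1/t$ is bounded near $t=0$. So $c^D_\ep-c^D_0$ is $O(\ep)$, with derivative $O(\ep/|x|)$, and $\ep\leq4|x|^{-2}$ in this region. By (1), the part of $c_*-c^D_0$ orthogonal to $n$ decays exponentially, and its $dz$-component satisfies the stated bounds. What remains is $b\,n$, for a one-form $b$ on $\R^3$ with $db=O(|x|^{-3})$. By the argument for \eqref{coclosed}, $b$ has no radial component and is co-closed on each sphere. Hence $b=O(|x|^{-2})$, and elliptic estimates give $\nabla b=O(|x|^{-3})$.
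\end{proof}

\subsection{The moduli-space}

Multiplying $c^D$ by a fixed radial cut-off gives a smooth symmetric configuration $c^m$ on $M$. It is affine in $m$, and equals $c^D$ for $t\geq1$. Let $\cH$ be the space of symmetric $u=(\eta,a)\in H^1_{\rm loc}$ with $u/t,\,\nabla_{c^m}u\in L^2$, and let $\cH^1$ be the subspace of one-forms. These spaces do not depend on $m$, and compactly supported sections are dense in them. The following estimates are modelled on those of Taubes for $\R^3$ \cite{Tau}.

\begin{lemma}\label{product}
Let $c_0$ be a smooth symmetric configuration on $M_\ep$, equal to $c_\ep^D$ outside a compact set. Suppose that $|F_{c_0}|\leq C_1(1+|x|)^{-2}$, and that $\hat\Phi_0=n$ and $|\Phi_0|\geq\frac12$ for $|x|\geq R_0$. Give $\cH$ the norm $\|u\|:=\|\nabla_{c_0}u\|_{L^2}$. Then, with $C,R$ depending only on $C_1,R_0$ and an upper bound for $\ep$,
\begin{align}
\|[u,u']\|_{L^2}&\leq C\|u\|\,\|u'\|,\label{prod}\\
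\|u\|^2&\leq2\|\cD_{c_0}u\|_{L^2}^2+C\|u\|^2_{L^2(|x|\leq R)}.\label{fred}
\end{align}
For fixed $u$, the map $u'\mapsto[u,u']$ from $\cH$ to $L^2$ is compact.
\end{lemma}
\begin{proof}
By Kato's inequality and Lemma \ref{sobolev}, $\|u\|$ controls $u$ in $L^6$ and $u/|x|$ in $L^2$. On $|x|\geq R_0$ it also controls the component $u^\perp$ orthogonal to $n$ in $L^2$, and hence in $L^3$. There $|[u,u']|\leq C(|u^\perp||u'|+|u||u'^\perp|)$, while on $|x|\leq R_0$ the $L^6$ bounds suffice. This proves \eqref{prod}. Compactness follows from Rellich's theorem, by approximating $u$ with smooth compactly supported sections. Finally, the region $|x|\geq R$ contributes at most $CR^{-1}\|u\|^2$ to the right side of \eqref{weitz}, which gives \eqref{fred}.
\end{proof}

The lemma applies to the rescaling of $c^m$, uniformly for $m$ in compact subsets of $(0,\infty)$. In particular $\fs$ is a smooth map from $c^m+\cH^1$ to $L^2$.

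\begin{definition}\label{moduli}
Let $\cA_m:=c^m+\cH^1$, and let $\cG$ be the group of admissible gauge transformations $\gamma$ with $\gamma-1\in H^2$. Define
\[
\cM_k(m):=\{c\in\cA_m\mid\fs(c)=0\}/\cG.
\]
\end{definition}

The next proposition is proved in Appendix \ref{app}.

\begin{prop}\label{setup}
\begin{enumerate}[\normalfont(i)]
\item $\cG$ is connected, and $\mathcal B:=\bigsqcup_{m>0}\cA_m/\cG$ is a Hausdorff Hilbert manifold. The map $\fs$ defines a smooth section of the Hilbert bundle over $\mathcal B$ whose fibre $\mathcal E_c$ consists of the symmetric $L^2$ one-forms killed by $d_c^*$.
\item At a zero $c$, the operator $\cD_c:\cH\to L^2$ is the direct sum of an isomorphism and the linearisation of this section at fixed mass.
\item Every point of $\cM_k(m)$ has a smooth representative with $c-c^m\to0$ uniformly at infinity.
\item An admissible $H^2_{\rm loc}$ gauge transformation taking one element of $\cA_m$ to another lies in $\cG$.
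\item For $c_0$ as in Lemma \ref{product}, there are $\delta_0,C>0$, uniform in the same sense, such that every $c$ with $\|c-c_0\|\leq\delta_0$ is $\cG$-equivalent to $c_0+a$ with $d_{c_0}^*a=0$ and $\|a\|\leq C\|c-c_0\|$.
\end{enumerate}
\end{prop}

\section{PDE Analysis}\label{analysis}

We represent points of $\cM_k(m)$ as in Proposition \ref{setup}(iii). Unless stated otherwise, we view them on $M_\ep$, $\ep=1/m$, where they have mass one.

\subsection{A priori estimates}

The second bound below, and its proof, are a version of \cite[Lemma 2.3]{Li1}.

\begin{lemma}\label{energy}
For $c\in\cM_k(m)$ and all $R>0$,
\begin{align*}
\int|d_A\Phi|^2\,d\mu_\ep=4\pi k,& &\int_{|x|\leq R/\ep}|F_A|^2\,d\mu_\ep\leq4\pi k+C\ep(1+R)^2.
\end{align*}
\end{lemma}
\begin{proof}
We work on $M$ with its Riemannian measure. The integral $\int\langle d_A\Phi\wedge F_A\rangle\wedge\Real\Omega$ is the $L^2$-product of $d_A\Phi$ and $*(F_A\wedge\Real\Omega)$, so it is continuous on $\cA_m$ by \eqref{prod}. When $c-c^m$ has compact support, Stokes' theorem and \eqref{flux} show that it equals $E:=4\pi km\vol(S)$. By density it always equals $E$. For a monopole, this says $\int|d_A\Phi|^2=E$.

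The type decomposition of $F_A$ and \eqref{mono} give
\[
|F_A|^2\vol_M=|d_A\Phi|^2\vol_M-\langle F_A\wedge F_A\rangle\wedge\omega.
\]
Put $I(R)=\int_{t\leq R}|F_A|^2$. By (c) and Stokes' theorem,
\[
I(R)\leq E+\Big|\int_{t=R}\langle F_A\wedge F_A\rangle\wedge\beta\Big|\leq E+\tfrac12(R+C_0)I'(R).
\]
Hence $(I(R)-E)/(R+C_0)^2$ is non-decreasing. Outside a compact set $F_A-F_{A^D}\in L^2$, so the limit as $R\to\infty$ is bounded in terms of $k$ alone. Thus $I(R)\leq E+C(1+R)^2$. Rescaling multiplies these integrals by $\ep/\vol(S)$.
\end{proof}

Let $B(x)$ be the unit ball about $x$ in $\R^3$.

\begin{lemma}\label{pointwise}
For $c\in\cM_k(m)$, all covariant derivatives of $F_c$ are uniformly bounded, and
\begin{align}
|F_c|(x)&\leq C\|F_c\|_{L^2(B(x),dx)}\leq C(1+\ep|x|)^{-1/2},\label{supF}\\
\big||\Phi|-1\big|(x)&\leq C\big\||\Phi|-1\big\|_{L^6(B(x),dx)}^{2/3}\leq C(1+\ep|x|)^{-1}.\label{supPhi}
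\end{align}
Moreover, $|\Phi|-1$ is uniformly bounded in $L^6$, and $(|\Phi|-1)/|x|$ in $L^2$. For each fixed $m$, we have $|F_c|=O(t^{-2})$ on $M$.
\end{lemma}
\begin{proof}
The second inequality in \eqref{supF} follows from Lemma \ref{energy}, since $w(\ep|x|)$ is comparable to $W$. As $c$ is Yang-Mills, the Bochner formula gives $\Delta|F_c|\geq-C(1+|F_c|)|F_c|$ weakly, where $\Delta=\operatorname{div}\operatorname{grad}$. The function $|F_c|$ is $K$-invariant. So on $B(x)\subset\R^3$ it is a subsolution of a uniformly elliptic equation in divergence form, whose potential $C(1+|F_c|)$ is bounded in $L^2$. Since $2>\frac32$, the local boundedness theorem \cite[Thm.~4.1]{HL} gives the first inequality in \eqref{supF}. Bounds on the derivatives follow from the Yang-Mills equation in local Coulomb gauges \cite{Uhl}.

We have $|d|\Phi||\leq|d_A\Phi|$, so Lemmas \ref{sobolev} and \ref{energy} give the integral bounds on $|\Phi|-1$, and the second inequality in \eqref{supPhi}. The first holds because $|\Phi|$ is uniformly Lipschitz.

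Finally, fix $m$ and rescale the region $R\leq t\leq4R$ of $M$ to unit size. Its geometry is uniformly controlled as $R\to\infty$. By Lemma \ref{energy}, the rescaled curvature is bounded in $L^2$. The same subsolution argument bounds it pointwise on $2R\leq t\leq3R$, which is quadratic decay.
\end{proof}

\subsection{Compactness and bubbling}

In this section $c_i\in\cM_k(1/\ep_i)$ is a sequence with $\ep_i\to\ep_\infty\in[0,\infty)$. We pass to subsequences without comment.

\begin{lemma}\label{local}
After smooth admissible gauge transformations, not necessarily in $\cG$, the $c_i$ converge in $C^\infty_{\rm loc}$ to a symmetric monopole $c_\infty$ on $M_{\ep_\infty}$, with $|\Phi_\infty|\to1$ at infinity.
\end{lemma}
\begin{proof}
Write $A=A'+\sum p_je^j$, where $A'$ is a connection on $\R^3$. Put $A'_i$ in the radial gauge centred at $0$. The gauge transformation that does this is symmetric and equals $1$ at $0$, so it is admissible. By Lemma \ref{pointwise}, $A_i'$ and $\Phi_i$ converge in $C^\infty_{\rm loc}$. The function $|\Phi_\infty|-1$ is Lipschitz and in $L^6$, so it tends to zero at infinity.

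The quantities $d_{A'}p_j$ and $[p_j,\Phi]$ are components of $F_c$. So they are locally bounded, with all their covariant derivatives. If $|p(0)|$ were unbounded along the sequence, then $p/|p(0)|$ would converge to a non-zero triple of parallel sections commuting with $\Phi_\infty$. This contradicts Lemmas \ref{type}(i) and \ref{rigid}. So the $p_j$ converge as well.
\end{proof}

\begin{prop}\label{noloss}
We have
\begin{align}\label{small}
\lim_{R\to\infty}\limsup_{i\to\infty}\ \sup_{|x|\geq R}\Big(|F_{c_i}|+\big||\Phi_i|-1\big|\Big)=0.
\end{align}
If $\ep_\infty=0$, then $c_\infty=c_*$ after an admissible gauge transformation, and
\begin{align}\label{tight}
\lim_{R\to\infty}\limsup_{i\to\infty}\int_{|x|\geq R}|d_{A_i}\Phi_i|^2\,d\mu_{\ep_i}=0.
\end{align}
\end{prop}
\begin{proof}
If $\ep_\infty>0$, then \eqref{small} follows from Lemma \ref{pointwise}. Suppose $\ep_\infty=0$, and write $c_\infty=(A'+\sum p_je^j,\Phi)$. By Lemma \ref{energy} and Fatou's lemma,
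\begin{align}\label{fatou}
\int|F_{A'}|^2+|d_{A'}p|^2\leq4\pi k,& &\int|d_{A'}\Phi|^2+|[p,\Phi]|^2\leq4\pi k.
\end{align}
On a large sphere, the flux of $\langle F_{A'},\Phi\rangle$ differs from $-4\pi\deg\hat\Phi$ by at most a constant times the integral of $||\Phi|-1|\,|F_{A'}|+|d_{A'}\Phi|^2$. This error tends to zero along a sequence of radii, because $(|\Phi|-1)/|x|$, $F_{A'}$ and $d_{A'}\Phi$ lie in $L^2$. By Stokes' theorem and Lemma \ref{type}(i),
\[
\Big|\int_{\R^3}\langle F_{A'}\wedge d_{A'}\Phi\rangle\Big|=4\pi k.
\]
Comparing with \eqref{fatou} gives $\|F_{A'}\|^2_{L^2}=\|d_{A'}\Phi\|_{L^2}^2=4\pi k$, $d_{A'}p=0$ and $[p,\Phi]=0$. So $p=0$ by Lemma \ref{rigid}, and the monopole equation on $M_0$ reduces to the Bogomolny equation. By Proposition \ref{model}, a symmetric gauge transformation $\gamma$ takes $c_\infty$ to $c_*$.

The limit therefore carries all of the energy allowed by Lemma \ref{energy}. This proves \eqref{tight}. It also shows that, for every fixed $R'$,
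\[
\limsup_{i\to\infty}\int_{R\leq|x|\leq R'/\ep_i}|F_{c_i}|^2\,d\mu_{\ep_i}\leq\int_{|x|\geq R}|F_{c_*}|^2\,dx.
\]
We apply the first inequality of \eqref{supF} in this region and the second outside it, and then let $R,R'\to\infty$. This gives the curvature part of \eqref{small}. The Higgs part follows from \eqref{tight}, Lemma \ref{sobolev} and \eqref{supPhi}.

By \eqref{small}, there is $R$ such that $\Phi_i$ has no zero in $|x|\geq R$ for large $i$. Its type on $|x|=R$ is then its type at infinity, which is that of $n$. So $\hat\Phi_\infty$ has the type of $n$, and $\gamma$ is admissible by Lemma \ref{type}(ii).
\end{proof}

We now control the sequence at infinity in the norm of $\cH$. Decay of the components orthogonal to the Higgs field is a standard feature of monopoles \cite{JT}, \cite{FNO}. What we need is uniformity in the mass.

\begin{prop}\label{tail}
After applying elements of $\cG$, the $c_i$ converge in $C^\infty_{\rm loc}$, with limit $c_*$ if $\ep_\infty=0$, and the differences $a_i=c_i-c^D_{\ep_i}$ satisfy
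\begin{align}\label{taileq}
\lim_{R\to\infty}\limsup_{i\to\infty}\int_{|x|\geq R}\Big(|\nabla_{c^D_{\ep_i}}a_i|^2+|x|^{-2}|a_i|^2\Big)\,d\mu_{\ep_i}=0.
\end{align}
\end{prop}
\begin{proof}
Start from the gauges given by Lemma \ref{local} and Proposition \ref{noloss}. By \eqref{small}, there is $R_1\geq R_*+1$ such that $|\Phi_i|\geq\frac12$ on $|x|\geq R_1-1$ for large $i$. There $\hat\Phi_i$ has the type of $n$. Using Lemma \ref{type}(iii) and a cut-off, we arrange that $\hat\Phi_i=n$ on $|x|\geq R_1$. This preserves the convergence, and does not change the limit if it is $c_*$.

Drop the index $i$, and write $a=a^\perp+b\,n$ on $|x|\geq R_1$. For $R\geq R_1$, let
\[
\delta:=R^{-2}+\sup_{|x|\geq R}|F_c|.
\]
This is bounded, and by \eqref{small} it tends to zero in the iterated limit of \eqref{taileq}. Let $\chi$ be a radial cut-off vanishing for $|x|\leq R$ and equal to one for $|x|\geq2R$.

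\smallskip
\textit{The orthogonal part.} Put $v=d_c\Phi=d_A\Phi$. The Bianchi identity and \eqref{mono} give $d_c^*v=0$. Also $\psi\wedge d_cv=[\psi\wedge F_c,\Phi]=0$. Hence $\cD_c(0,v)=0$. Apply \eqref{weitz} to $\chi v$, with a further cut-off that we send to infinity. Since $\|v\|_{L^2}^2=4\pi k$, we obtain
\[
\|\nabla_cv\|^2_{L^2(|x|\geq2R)}\leq C\delta.
\]
As $n$ is parallel for $c^D_\ep$, we have $a^\perp=n\times d_cn=n\times v/|\Phi|$. Therefore
\[
|a^\perp|\leq C|v|\leq C\delta,\qquad |a^\perp|\leq C|[\Phi,v]|\leq C|\nabla_cv|,\qquad |\nabla_ca^\perp|\leq C(|\nabla_cv|+|v|^2).
\]
It follows that
\begin{align}\label{orth}
\|a^\perp\|^2_{L^2(|x|\geq2R)}+\|\nabla_ca^\perp\|^2_{L^2(|x|\geq2R)}\leq C\delta.
\end{align}

\textit{The abelian part.} We first check that $b/|x|\in L^2$ for each $i$. The total gauge transformation applied so far is admissible, and takes the original field $\hat\Phi$ to $n$. Near infinity it is therefore the smallest rotation that does so. Its covariant derivative with respect to $c^D_\ep$ is thus bounded by $C|\nabla_{c^D_\ep}\hat\Phi|$, which is in $L^2$ because the original configuration lies in $\cA_m$. The claim follows.

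The $n$-component of $\fs(c)=\fs(c^D_\ep)=0$ gives $|\psi\wedge db|\leq C|a^\perp|^2\leq C\delta|v|$. By \eqref{coclosed}, $d^*b=0$. For the untwisted Dirac operator, \eqref{weitz} holds with zero right side. We apply it to $\chi b$, where the cut-off at infinity can be removed because $b/|x|\in L^2$. This gives
\begin{align}\label{abel}
\|\nabla(\chi b)\|_{L^2}\leq C\delta+C\|b/|x|\|_{L^2(R\leq|x|\leq2R)}.
\end{align}
For $R=R_1$, the right side is bounded uniformly in $i$, by local convergence. By Lemma \ref{sobolev}, $b$ is bounded in $L^6$ and $b/|x|$ is bounded in $L^2$ on $|x|\geq2R_1$. So the limit $b_\infty$ has $b_\infty/|x|\in L^2(|x|\geq 2R_1)$. As $i\to\infty$, the last term of \eqref{abel} converges to the corresponding norm of $b_\infty$. Hence the right side of \eqref{abel} tends to zero in the iterated limit.

\smallskip
Finally,
\[
\nabla_{c^D_\ep}a=\nabla_ca^\perp-[a^\perp+b\,n,a^\perp]+(\nabla b)\,n.
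\]
The bracket has $L^2$-norm at most $C(\|a^\perp\|^2_{L^4}+\|b\|_{L^6}\|a^\perp\|_{L^3})$ on $|x|\geq2R$. This is small by \eqref{orth} and the pointwise bound on $a^\perp$. Together with \eqref{orth}, \eqref{abel} and Lemma \ref{sobolev}, this proves \eqref{taileq}. In particular the transformed configurations lie in $\cA_{1/\ep_i}$, so the gauge transformations belong to $\cG$ by Proposition \ref{setup}(iv).
\end{proof}

\subsection{Solutions of large mass}

For small $\ep$, put $L=\ep^{-1/2}$. Define a symmetric configuration on $M_\ep$ by
\[
c_\ep:=\chi_L\,c_*+(1-\chi_L)\,c^D_\ep,
\]
where $\chi_L$ is a radial cut-off equal to one for $|x|\leq L$ and to zero for $|x|\geq2L$. By Lemma \ref{matching}, $c_\ep$ satisfies the hypotheses of Lemma \ref{product} uniformly in $\ep$. In this section $\|u\|=\|\nabla_{c_\ep}u\|_{L^2}$.

On $|x|\leq L$, the $G_2$-structure differs from the flat one by $O(\ep|x|)$, so $|\fs(c_\ep)|\leq C\ep(1+|x|)^{-1}$. On $L\leq|x|\leq2L$, Lemma \ref{matching} gives $|\fs(c_\ep)|\leq CL^{-3}$. Elsewhere $\fs(c_\ep)=0$. Hence
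\begin{align}\label{error}
\|\fs(c_\ep)\|_{L^2}\leq C\ep^{3/4}.
\end{align}

\begin{lemma}\label{inverse}
For small $\ep$, the operator $\cD_{c_\ep}$ is an isomorphism from $\cH$ onto the symmetric $L^2$ sections, with uniformly bounded inverse.
\end{lemma}
\begin{proof}
Suppose that $\ep_i\to0$, $\|u_i\|=1$ and $\cD_{c_{\ep_i}}u_i\to0$. By Lemma \ref{sobolev}, a subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limit satisfies the hypotheses of Proposition \ref{model}, so it vanishes. This contradicts \eqref{fred}. Therefore $\|u\|\leq C\|\cD_{c_\ep}u\|_{L^2}$ for small $\ep$.

A symmetric $L^2$ section orthogonal to the image is smooth and is killed by $\cD_{c_\ep}$. By \eqref{weitz} with cut-offs, it lies in $\cH$, so it vanishes.
\end{proof}

\begin{prop}\label{large}
For all large $m$, the space $\cM_k(m)$ is a single point $c$, and $\cD_c$ is invertible.
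\end{prop}
\begin{proof}
Consider the equations, for $u=(\eta,a)\in\cH$,
\begin{align}\label{system}
d^*_{c_\ep}a=0,& &\fs(c_\ep+a)+d_{c_\ep+a}\eta=0.
\end{align}
They have the form $\cD_{c_\ep}u+Q(u,u)=-(0,\fs(c_\ep))$, where $Q$ is uniformly bounded by \eqref{prod}. By Lemma \ref{inverse}, \eqref{error} and the contraction mapping theorem, there is $\delta_1>0$, independent of $\ep$, such that \eqref{system} has exactly one solution with $\|u\|\leq\delta_1$ for small $\ep$. It satisfies $\|u\|\leq C\ep^{3/4}$.

Put $c=c_\ep+a$. By \eqref{perp}, $\eta$ is orthogonal to $n$, so $\eta\in H^1$. The Bianchi identity then gives $\|d_c\eta\|_{L^2}^2=-\langle\fs(c),d_c\eta\rangle=0$. Hence $\eta=0$ and $c$ is a monopole. Also $\|\cD_c-\cD_{c_\ep}\|\leq C\ep^{3/4}$, so $\cD_c$ is invertible.

Suppose that, for some $\ep_i\to0$, there are $c_i\in\cM_k(1/\ep_i)$ different from these solutions. Put them in the gauge of Proposition \ref{tail}. Then $c_i-c_{\ep_i}\to0$ smoothly on compact sets. By Lemma \ref{matching}, \eqref{taileq} remains true with $c_{\ep_i}$ in place of $c^D_{\ep_i}$. Therefore $\|c_i-c_{\ep_i}\|\to0$. By Proposition \ref{setup}(v), for large $i$ the monopole $c_i$ is $\cG$-equivalent to a solution of \eqref{system} with $\eta=0$ and norm less than $\delta_1$. This is a contradiction.
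\end{proof}

\subsection{Solutions of arbitrary mass}\label{proofs}

\begin{proof}[Proof of Theorem \ref{B}]
Let $c_i\in\cM_k(m_i)$, with $m_i\to m\in(0,\infty)$. Apply Proposition \ref{tail} and undo the rescaling. Then $c_i-c^{m_i}$ converges smoothly on compact sets and has uniformly small tails. So it converges in $\cH$, and the limit defines a point of $\cM_k(m)$. This proves (i).

By \eqref{fred} and Rellich's theorem, $\cD_{c^m}$ has closed range and finite-dimensional kernel. For $c\in\cA_m$, the operator $\cD_c$ is a compact perturbation of $\cD_{c^m}$, by Lemma \ref{product}. It depends continuously on $(m,c)$, which ranges over a convex set, so its index is constant. By Lemma \ref{inverse}, it is Fredholm of index zero. Its determinant line is trivial over this convex set, and an orientation is preserved by the connected group $\cG$. By Proposition \ref{setup}(ii), the section $\fs$ is Fredholm of index zero at fixed mass, and oriented.

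The count is now defined in the usual way, cf.\ \cite[Ch.~4]{DK}. Let $I=[m_0,m_1]$, and let $Z$ be an open and closed subset of the compact space $\bigsqcup_{m\in I}\cM_k(m)$. Choose finitely many smooth sections $\fs_j$ of $\mathcal E$ that span the cokernel of the linearisation at every point of $Z$. The solutions of $\fs+\sum\lambda_j\fs_j=0$, with $\lambda$ variable, form a finite-dimensional manifold near $Z\times\{0\}$. By Sard's theorem, for small generic $\lambda$ the solutions near $Z$ form a compact oriented one-manifold with boundary over $\partial I$. So the signed counts of $Z$ over $m_0$ and $m_1$ agree. The same cobordism argument shows that they do not depend on the choices. The count is zero over an empty fibre.

Take $Z$ to be the whole space, and $m_1$ large. By Proposition \ref{large}, the count over $m_1$ is $\pm1$. This proves (ii).

The first statement of (iii) is Proposition \ref{large}, and by the implicit function theorem these points form a curve. Let $m_0<m_1=m_k$. Suppose that the component of $\bigsqcup_{m\in I}\cM_k(m)$ containing the point over $m_1$ misses $\cM_k(m_0)$. In a compact Hausdorff space, this component is then contained in an open and closed set $Z$ that also misses $\cM_k(m_0)$. The counts of $Z$ over $m_0$ and $m_1$ would be $0$ and $\pm1$, which is impossible.
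\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{B}(ii), $\cM_k(m)$ is non-empty. Its points are smooth, with mass $m$ and charge $k$, by Proposition \ref{setup}(iii). They have quadratic curvature decay by Lemma \ref{pointwise}. They are invariant under $K$ and under conjugation by a circle, and these generate the action of $SU(2)\times U(1)$.

Suppose that $A$ is reducible. Since $M$ is simply connected, there is a parallel unit section $\zeta$. Then $F_A$ is a multiple of $\zeta$, and so is $d_A\Phi$ by \eqref{mono}. The function $\langle\Phi,\zeta\rangle$ is bounded and harmonic on a complete Ricci-flat manifold, so it is constant by Yau's Liouville theorem. Hence $d_A\Phi=0$, contradicting Lemma \ref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Every sequence of masses tending to infinity has a subsequence to which Proposition \ref{noloss} applies. This gives (ii). Statement (i) follows from Lemma \ref{energy}, \eqref{tight} and $K$-invariance.

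A section of the bundle of centred monopoles that is invariant under $K$ and $\Gamma$ is determined by a $\Gamma$-fixed point in the fibre over $1\in S$. By the proof of Proposition \ref{model}, $c_*$ is the only such point. The Fueter operator commutes with the action of $K$ and of rotations. So its value on this section at $1$ is a rotation-invariant tangent vector to the centred moduli-space at $c_*$. We showed that the only invariant tangent vectors to the framed moduli-space are translations and changes of framing. Hence this value is zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
(i) Let $c\in\cM_k(m)$. The stabiliser in $SU(2)^2$ of its gauge class contains $SU(2)\times N$, where $N$ is the normaliser of $U(1)$. This is a maximal subgroup. Suppose that the stabiliser is all of $SU(2)^2$. By irreducibility, the conjugation action of $SO(3)$ then lifts uniquely to the adjoint bundle so as to preserve $c$. On the fibre over $1$, we obtain a homomorphism $SO(3)\to SO(3)$ of weight $k$, which forces $k=1$. So for $k\geq2$ the orbit is $SU(2)/N=\mathbb{RP}^2$. The pair $(\iota^*A,-\iota^*\Phi)$ is a monopole of the same mass and charge. Its stabiliser is $N\times SU(2)$, so it lies in a different orbit.

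(ii) The group $K\rtimes SO(2)$ acts faithfully on $M$ as $U(2)\subset SO(4)$, and our monopoles are invariant under its action on the $SO(3)$-bundle. A finite subgroup of $SO(4)$ acting freely on $S^3$ is conjugate in $O(4)$ to a subgroup of $U(2)$ \cite[\S4]{Sco}. So the monopoles descend to $T^*(S^3/\Pi)$.
\end{proof}

\appendix
\section{The space of gauge orbits}\label{app}

We prove Proposition \ref{setup}, following \cite[\S4.2]{DK}, and give the points at which non-compactness matters. We rescale to mass one, and write $\nabla$ for the covariant derivative of the reference configuration. One-forms act on $\mathfrak{su}(2)$ by the bracket.

By Lemma \ref{sobolev} and Kato's inequality, $K$-invariant sections satisfy $H^1\subset L^p$ for $2\leq p\leq6$, and $H^2\subset C^0$. They tend to zero at infinity in the latter case. It follows that $\cG$ is a Hilbert Lie group acting smoothly on $\cA_m$. For example, $\nabla(\gamma a)\in L^2$ because $\nabla\gamma\in L^3$ and $a\in L^6$. If $\gamma=\exp(\alpha\nu)\in\cG$, then $\alpha\to0$ at infinity, since $\alpha$ vanishes on the axis. So $\alpha\nu\in H^2$, and $\cG$ is connected.

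Let $c\in\cA_m$. Let $\kappa\in H^1$ be either a symmetric function, or $\gamma-1$ with $\gamma$ admissible. Since $\nu$ is orthogonal to $\Phi$, we have $|\Phi||\kappa|\leq C|[\Phi,\kappa]|$. The set where $|\Phi|<\frac12$ has finite measure, and there we use the $L^6$ bound. This gives
\begin{align}\label{coercive}
\|\kappa\|_{L^2}\leq C\|\nabla_c\kappa\|_{L^2},
\end{align}
where $C$ depends only on the measure of this set. In particular $\cG$ acts freely.

\smallskip
\textit{Proof of (v).} By \eqref{coercive} and the Lax-Milgram theorem, $\Delta_c:=d_c^*d_c$ is an isomorphism $H^1\to H^{-1}$ on symmetric functions. For $c=c_0$ we have $\cD_{c_0}(0,d_{c_0}\xi)=(\Delta_{c_0}\xi,[\fs(c_0),\xi])$. So \eqref{weitz} shows that $\Delta_{c_0}:H^2\to L^2$ is an isomorphism, with uniformly bounded inverse. The multiplication estimates above are also uniform. The implicit function theorem applied to $(\xi,c)\mapsto d_{c_0}^*(e^\xi\cdot c-c_0)$ gives (v). For general $c\in\cA_m$, the operator $\Delta_c:H^2\to L^2$ is an injective compact perturbation of $\Delta_{c_0}$, so it is also an isomorphism.

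\smallskip
\textit{Proof of (iv).} Let $\gamma$ take $c^m+a$ to $c^m+a'$, so that $\nabla\gamma=\gamma a-a'\gamma$. Outside a set of finite measure, both Higgs fields $\Phi,\Phi'$ have $n$-component at least $\frac12$. Since $\gamma$ is the rotation about $\nu$ taking $\Phi$ to $\Phi'$, there we have $|\gamma-1|\leq C(|\Phi^\perp|+|\Phi'^\perp|)$. Thus $\kappa=\gamma-1$ lies in $L^2\cap L^\infty$, and hence in $L^3$. Differentiating,
\[
|\nabla^2\kappa|\leq C|\nabla\kappa|(|a|+|a'|)+C(|\nabla a|+|\nabla a'|).
\]
Integrating $\langle\nabla^*\nabla\kappa,\chi^2\kappa\rangle$ by parts, for cut-offs $\chi$ exhausting $M$, and using $a,a'\in L^6$, gives $\nabla\kappa\in L^2$. Also $\nabla\kappa\in L^6$, so $\nabla\kappa\in L^3$. The displayed inequality now gives $\nabla^2\kappa\in L^2$.

\smallskip
\textit{Proof of (i).} Suppose $c_i\to c$ and $\gamma_i\cdot c_i\to c'$. Then $\gamma_i$ is bounded in $H^2_{\rm loc}$. A weak limit is admissible and takes $c$ to $c'$, so it lies in $\cG$ by (iv). Hence $\mathcal B$ is Hausdorff.

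Since $\Delta_c$ is invertible, every orbit near $c$ meets the slice $c+\ker d_c^*$. Suppose that $\gamma$ takes $c+a$ to $c+a'$, with $a,a'$ in this kernel. Then $\kappa=\gamma-1$ satisfies $|\nabla_c^*\nabla_c\kappa|\leq C|\nabla_c\kappa|(|a|+|a'|)$, so
\[
\|\nabla_c\kappa\|_{L^2}^2\leq C(\|a\|_{L^6}+\|a'\|_{L^6})\|\nabla_c\kappa\|_{L^2}\|\kappa\|_{L^3}.
\]
By \eqref{coercive}, $\kappa=0$ when $a,a'$ are small. So the slices give charts, and this argument is uniform for nearby masses. The projection $1-d_c\Delta_c^{-1}d_c^*$ onto $\mathcal E_c$ depends smoothly on $c$. Finally, $\fs(c)\in\mathcal E_c$ by the Bianchi identity, which extends to $\cA_m$ by density.

\smallskip
\textit{Proof of (ii).} By \eqref{perp}, the functions $\eta$ in $\cH$ are the symmetric functions in $H^1$. We have $\cH^1=\ker d_c^*\oplus d_cH^2$, and the symmetric $L^2$ one-forms split as $\mathcal E_c\oplus d_cH^1$. If $\fs(c)=0$, then $*(\psi\wedge d_c\,\cdot\,)$ kills $d_cH^2$ and takes values in $\mathcal E_c$. So $\cD_c$ is the direct sum of the linearisation $\ker d_c^*\to\mathcal E_c$ and the isomorphisms $d_c^*:d_cH^2\to L^2$ and $d_c:H^1\to d_cH^1$.

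\smallskip
\textit{Proof of (iii).} Approximate a monopole by a smooth configuration $c'$ that equals $c^m$ outside a compact set. By the implicit function theorem, the monopole is $\cG$-equivalent to $c'+a$ with $d_{c'}^*a=0$. Then $a$ solves an elliptic equation $\cD_{c'}a+Q(a,a)=-\fs(c')$, which we view on $\R^3$. From $a\in L^6$ we get $a\in W^{1,3}_{\rm loc}$, then $a\in L^p_{\rm loc}$ for all finite $p$, and then smoothness. The norms of $a$ in $L^6(B(x),dx)$ tend to zero as $x\to\infty$, and $\fs(c')$ has compact support. So the same local estimates show that $a\to0$ uniformly. \qed

\end{document}
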